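\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\SI}[1]{\Sigma^0_{#1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ES}{\emptyset}
\newcommand{\sub}{\subseteq}
\newcommand{\uhr}{{\upharpoonright}}
\newcommand{\TP}{\mathit{TP}}

\begin{document}

\title[Turing reducibility on r.e.\ sets]{A short proof that Turing reducibility
on r.e.\ sets is a $\SI4$-complete preorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ianovski, Miller, Ng and Nies proved that every $\SI4$ preorder is computably
reducible to Turing reducibility on r.e.\ sets. We give a short, self-contained
proof. Relative to a high r.e.\ set $H$, the given preorder is $\SI3$, and an
explicit formula represents it as almost inclusion of sets r.e.\ in $H$. For a
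suitable $H$, almost inclusion of these sets embeds effectively into the r.e.\
Turing degrees. The only priority argument is the classical construction of an
independent sequence over a high set, in which the preorder plays no part.
\end{abstract}

\maketitle

\section{Introduction}

One way to measure a relation is to ask which other relations can be found inside
it. For binary relations $R,Q$ on $\omega$, we write $R\le_c Q$ if some computable
function $f$ satisfies
\[ iRj \iff f(i)\,Q\,f(j) \qquad\text{for all } i,j. \]
A $\SI n$ preorder is \emph{$\SI n$-complete} if every $\SI n$ preorder is below it
under $\le_c$, and likewise for equivalence relations. The subject of this paper is
the following theorem of Ianovski, Miller, Ng and Nies \cite[Theorem 5.1]{IMNN}.

\begin{theorem}\label{thm:main}
The relation $\{\la i,j\ra : W_i\le_T W_j\}$ is a $\SI4$-complete preorder, and
$\{\la i,j\ra : W_i\equiv_T W_j\}$ is a $\SI4$-complete equivalence relation.
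\end{theorem}

\subsection*{Earlier work}
That these relations are $\SI4$-complete as \emph{sets} goes back to
Yates~\cite{Yates}. Theorem~\ref{thm:main} asks for more, since a single r.e.\ set
must stand for $i$ in all comparisons at once. One level lower, Fokina, Friedman and
Nies~\cite{FFN} showed that $1$-equivalence of r.e.\ sets is a $\SI3$-complete
equivalence relation. Almost inclusion of r.e.\ sets was shown to be a
$\SI3$-complete preorder in \cite[Section 4]{IMNN}, by means of effectively
inseparable Boolean algebras and a major subset.

The only earlier proof of Theorem~\ref{thm:main} known to us is the one in
\cite{IMNN}. It is a priority construction tailored to the given preorder. Nodes
build Turing reductions with movable markers, a node on the true path may be injured
infinitely often by its extensions, and each diagonalization has to anticipate the
chains of marker corrections that it could set off.

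\subsection*{The method}
We separate the coding of the preorder from the priority argument.
Section~\ref{sec:almost} represents any $\SI3(X)$ preorder as almost inclusion of
sets r.e.\ in $X$. Section~\ref{sec:indep} constructs a high r.e.\ set $H$ and an
r.e.\ set $B$ whose columns are independent over $H$. In Section~\ref{sec:Turing} we
choose a \emph{finite} part of the $n$-th column that is large enough to defeat the
first $n+1$ Turing functionals. To a set $S$ r.e.\ in $H$ we assign the degree that
knows $H$, together with $B$ on the chosen parts of the columns $n\in S$. This degree
is r.e., and the assignment turns almost inclusion into Turing reducibility.

Several ingredients are borrowed. The result of Section~\ref{sec:indep} is
classical: it combines Sacks' incomplete high r.e.\ set~\cite{SacksJump} with
Robinson's independent sequences in intervals of r.e.\ degrees~\cite{Robinson}. We
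include a proof by the standard tree method. Embedding an order by joining parts of
an independent sequence is due to Sacks~\cite{SacksBook}. Passing to a high r.e.\
oracle in order to lower $\SI4$ to $\SI3$ is a device used by Barmpalias and
Nies~\cite{BN} for ideals of r.e.\ degrees. Proposition~\ref{prop:almost} is the
relativized form of the result on almost inclusion in \cite{IMNN}. What we add is
its direct proof, and the transfer in Proposition~\ref{prop:transfer}. No result of
the papers just cited is assumed.

\section{Preliminaries}

We use the notation of \cite{Soare}, and take for granted Post's Theorem, the Limit
Lemma, the $s$-$m$-$n$ Theorem, and the fact that
$\{k: W_k \text{ is infinite}\}\equiv_T\ES''$. We write $S\sub^*S'$ if $S-S'$ is
finite. Strings are identified with their codes. The pairing function satisfies
$\la x,y\ra\ge x,y$, and $\omega^{[n]}=\{\la n,x\ra: x\in\omega\}$ is the $n$-th
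\emph{column}. A computation of at most $s$ steps queries only numbers below $s$. An
inequality $\Phi_e^X(z)\ne y$ includes the case of divergence. An r.e.\ set $H$ is
\emph{high} if $\ES''\le_T H'$.

\begin{fact}\label{fact:high}
If $H$ is high, then every $\SI4$ relation is $\SI3(H)$.
\end{fact}
\begin{proof}
By Post's Theorem, $\SI4=\SI2(\ES'')\sub\SI2(H')=\SI3(H)$.
\end{proof}

\section{$\SI3$ preorders and almost inclusion}\label{sec:almost}

\begin{proposition}\label{prop:almost}
Let $X$ be any set and let $R$ be a $\SI3(X)$ preorder. There are sets $S_l$,
$l\in\omega$, uniformly r.e.\ in $X$, such that $iRj\iff S_i\sub^*S_j$.
\end{proposition}

\begin{proof}
Write $iRj\iff\exists m\,\forall u\,P(i,j,m,u)$, where $P$ is r.e.\ in $X$. Let
$R_{q,t}$ be the least preorder on $\omega$ containing
\[ \{\la i,j\ra : i,j<q \ \text{ and }\ \exists m<q\ \forall u<t\ P(i,j,m,u)\}. \]
These preorders are uniformly r.e.\ in $X$, and they have two properties.
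\begin{itemize}
\item[(a)] If $iRj$, then for almost all $q$ we have $\forall t\;iR_{q,t}j$.
\item[(b)] For each $q$ there is a $t$ with $R_{q,t}\sub R$.
\end{itemize}
The first is immediate. For the second, take $t$ so large that each of the finitely
many false statements $\forall u\,P(i,j,m,u)$ with $i,j,m<q$ has a counterexample
$u<t$. Then the preorder $R$ contains all the generating pairs of $R_{q,t}$.

For $q=\la i,j,k\ra$, let $t_q$ be the least $t$ such that $iR_{q,t}j$ fails, with
$t_q=\infty$ if there is none. Define
\[ \la q,t\ra\in S_l \iff t<t_q, \ \text{ or }\ t=t_q \text{ and } iR_{q,t}l. \]
Equivalently, $iR_{q,v}j$ holds for all $v<t$, and at least one of $iR_{q,t}j$ and
$iR_{q,t}l$ holds. So the sets $S_l$ are uniformly r.e.\ in $X$.

Suppose $aRb$. The only possible element of $S_a-S_b$ in column $q$ is
$\la q,t_q\ra$. By (a) and the transitivity of $R_{q,t}$, for almost all $q$ there is
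no such element. Thus $S_a\sub^*S_b$.

Suppose $iRj$ fails. For every $k$ and $q=\la i,j,k\ra$, the number $t_q$ is finite
by~(b). Then $\la q,t_q\ra$ lies in $S_i$ by reflexivity, but not in $S_j$. Thus
$S_i\not\sub^*S_j$.
\end{proof}

\section{An independent sequence over a high set}\label{sec:indep}

Given $H$ and $B$, we write $C_n=H\oplus(B-\omega^{[n]})$.

\begin{lemma}\label{lem:indep}
There are r.e.\ sets $H$ and $B$ such that $H$ is high and, for all $n$ and $e$, some
$z\in\omega^{[n]}$ satisfies $\Phi_e^{C_n}(z)\ne B(z)$.
\end{lemma}

\subsection{The tree}
Nodes are finite strings over $\{\infty,0\}$, with $\infty$ to the left of $0$. The
\emph{true path} is given by $\TP(k)=\infty$ iff $W_k$ is infinite. The nodes
\emph{visited} at stage $s$ are the initial segments of the string $\TP_s$ of length
$s$ defined as follows. For $k<s$, let $t<s$ be the last stage at which
$\TP_s\uhr k$ was visited ($t=0$ if there is none), and put $\TP_s(k)=\infty$ iff
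$W_{k,s}\ne W_{k,t}$.

If $W_k$ is finite, then each of the $2^k$ nodes of length $k$ takes outcome $\infty$
finitely often, so $\TP_s(k)=0$ for almost all $s$. If $W_k$ is infinite, then a node
of length $k$ that is visited infinitely often takes outcome $\infty$ infinitely
often. Hence each $\alpha\prec\TP$ is visited infinitely often, and $\TP_s$ lies to
its left only finitely often.

\subsection{Construction}
Each node $\alpha$ carries a number $r(\alpha)$, at first $0$. To \emph{initialize}
$\alpha$ at stage $s$ is to set $r(\alpha)=s$. If $|\alpha|=\la n,e\ra$, the current
\emph{witness} of $\alpha$ is $z=\la n,\la\alpha,r(\alpha)\ra\ra$.

At stage $s$, initialize the nodes to the right of $\TP_s$. Then carry out two steps
for each $\alpha\preceq\TP_s$, in order of length.
\begin{enumerate}
\item If $\alpha$ ends in $\infty$, put $\la|\alpha|-1,y\ra$ into $H$ for all $y$
with $r(\alpha)\le y<s$.
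\item Let $|\alpha|=\la n,e\ra$ and let $z$ be the witness of $\alpha$. If $z\notin B$
and $\Phi_e^{C_n}(z)=0$ within $s$ steps on the current oracle, then $\alpha$
\emph{acts}: put $z$ into $B$ and initialize all proper extensions of $\alpha$.
\end{enumerate}

\subsection{Verification}
A node acts at most once for each value of its number. So, by induction on length,
each $\alpha\prec\TP$ is initialized finitely often and acts finitely often.

If $W_k$ is finite, then $H\cap\omega^{[k]}$ is finite, because $\TP_s(k)=0$ for
almost all $s$. If $W_k$ is infinite, then the node $\TP\uhr(k+1)$ puts almost all of
$\omega^{[k]}$ into $H$. Thus $\lim_y H(\la k,y\ra)$ exists and tells whether $W_k$
is infinite. By the Limit Lemma, $H$ is high.

Now let $\alpha\prec\TP$ have length $\la n,e\ra$ and final witness $z$. No other node
can put $z$ into $B$. If $z\notin B$, then $\Phi_e^{C_n}(z)\ne0$, for otherwise
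$\alpha$ would eventually act. So suppose $\alpha$ puts $z$ into $B$ at stage $s$.
Since $\alpha$ is never initialized afterwards, no node to its left is visited again
and no proper initial segment of $\alpha$ acts again. The nodes to its right and its
proper extensions are initialized at stage $s$, so from now on they enumerate only
numbers $\ge s$. Each $\beta\preceq\alpha$ ending in $\infty$ has just performed
step~(1), and $r(\beta)$ never decreases, so any new number it puts into $H$ is
$\ge s$. Finally, $z$ lies in $\omega^{[n]}$ and does not affect $C_n$. The
computation is therefore preserved, and $\Phi_e^{C_n}(z)=0\ne B(z)$. This proves
Lemma~\ref{lem:indep}.\qed

\section{From almost inclusion to Turing reducibility}\label{sec:Turing}

Fix $H$ and $B$ as in Lemma~\ref{lem:indep}, with computable enumerations $(H_s)$ and
$(B_s)$. We first check that the information in $B$ on a set r.e.\ in $H$ can be
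packaged, together with $H$, as an r.e.\ set.

\begin{lemma}\label{lem:restrict}
From an index $c$ of a set $S=W_c^H$ one can compute an index of an r.e.\ set $V$
such that:
\begin{itemize}
\item[(i)] $V$ computes $H$, and some partial $V$-computable function is defined and
agrees with $B$ on all of $S$;
\item[(ii)] $V$ is computable from $H\oplus B$ by a procedure that queries $B$ only
on elements of $S$.
\end{itemize}
\end{lemma}

\begin{proof}
For a binary string $\sigma$, call $\la z,\sigma\ra$ an \emph{axiom} if
$\Phi_c^\sigma(z)$ halts within $|\sigma|$ steps. The axioms form a computable set,
and $z\in S$ iff there is an axiom $\la z,\sigma\ra$ with $\sigma\prec H$. Let
$V=H\oplus U$, where $U$ is the r.e.\ set of axioms $\la z,\sigma\ra$ such that
\begin{equation}\label{eq:U}
\exists s\,[\,\sigma\prec H_s \text{ and } z\in B_s\,].
\end{equation}
For an axiom with $\sigma\prec H$ we have $\la z,\sigma\ra\in U$ iff $z\in B$. This
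gives (i): on input $z$, search for such an axiom and consult $U$.

For (ii), we decide whether an axiom $\la z,\sigma\ra$ is in $U$. If $\sigma\prec H$,
then $z\in S$, and we ask whether $z\in B$. Otherwise, we use $H$ to find $s_0$ with
$H_{s_0}\uhr|\sigma|=H\uhr|\sigma|$. Only stages $s<s_0$ can then
satisfy~\eqref{eq:U}, and we check them directly.
\end{proof}

\begin{proposition}\label{prop:transfer}
There is a computable function $f$ such that, for all $a$ and~$b$,
\[ W_a^H\sub^* W_b^H \iff W_{f(a)}\le_T W_{f(b)}. \]
\end{proposition}

\begin{proof}
Let $p(n,e)$ be the least $z\in\omega^{[n]}$ with $\Phi_e^{C_n}(z)\ne B(z)$. It exists
by Lemma~\ref{lem:indep}. The relation $\Phi_e^{C_n}(z){\downarrow}=B(z)$ is r.e.\ in
$\ES'$, so $p\le_T\ES''\le_T H'$. By the Limit Lemma, $p(n,e)=\lim_s g(n,e,s)$ for some
$g\le_T H$. Put
\[ T_n=\omega^{[n]}\cap\{g(n,e,s): e\le n,\ s\in\omega\}. \]
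The sets $T_n$ are finite and uniformly r.e.\ in $H$, and $p(n,e)\in T_n$ whenever
$e\le n$. Let
\[ D_a=\bigcup\{T_n : n\in W_a^H\}, \]
and let $V_a=W_{f(a)}$ be the r.e.\ set that Lemma~\ref{lem:restrict} provides for
$D_a$.

Suppose $W_a^H\sub^*W_b^H$. As each $T_n$ is finite, $D_a\sub^*D_b$. By (i) for $V_b$
and a finite table, $V_b$ computes $H$ and can answer every query to $B$ about an
element of $D_a$. By (ii) for $V_a$, it follows that $V_a\le_T V_b$.

Conversely, suppose $V_a\le_T V_b$. Compose (i) for $V_a$, this reduction, and (ii)
for $V_b$. The result is a functional $\Phi_e$ such that
$\Phi_e^{H\oplus B}(z)=B(z)$ for all $z\in D_a$, by computations that query $B$ only
on $D_b$. Let $n\in W_a^H-W_b^H$. Then $T_n\sub D_a$, while $D_b$ is disjoint from
$\omega^{[n]}$. Hence
\[ \Phi_e^{C_n}(z)=B(z)\qquad\text{for all } z\in T_n. \]
So $p(n,e)\notin T_n$, which forces $n<e$. Thus $W_a^H-W_b^H$ is finite.
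\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The statement $W_i\le_T W_j$ has the form
$\exists e\,\forall x\,[\Phi_e^{W_j}(x){\downarrow}=W_i(x)]$, where the bracket is
r.e.\ in $\ES'$. So both relations in the theorem are $\SI4$.

Let $R$ be a $\SI4$ preorder. By Fact~\ref{fact:high} it is $\SI3(H)$. Apply
Proposition~\ref{prop:almost} with $X=H$. By the $s$-$m$-$n$ Theorem there is a
computable $h$ with $S_i=W^H_{h(i)}$ for all $i$. Proposition~\ref{prop:transfer} now
gives
\[ iRj \iff W^H_{h(i)}\sub^*W^H_{h(j)} \iff W_{f(h(i))}\le_T W_{f(h(j))}. \]
If $R$ is an equivalence relation, then by symmetry the same function $f\circ h$
reduces $R$ to Turing equivalence.
\end{proof}

\section{Discussion}

The direct construction has to protect each diagonalization against chains of
reductions that may or may not turn out to be total. Here such chains appear only in
the definition of $R_{q,t}$, as the transitive closure of a finite relation. Nothing
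needs protecting, because $H$ and $B$ are complete before the preorder is considered.
Highness is used twice: it lowers the complexity of the preorder, and it lets $H$
enumerate the finite sets $T_n$ that contain the disagreements.

The proof also gives some further information. The function $f$ of
Proposition~\ref{prop:transfer} is the same for all preorders, and it embeds the
entire partial order of sets r.e.\ in $H$, modulo finite differences, into the r.e.\
degrees above $H$. In particular, Theorem~\ref{thm:main} is witnessed by high sets.
Taking $X=\ES$ in Proposition~\ref{prop:almost} recovers the $\SI3$-completeness of
almost inclusion of r.e.\ sets.

\begin{thebibliography}{9}

\bibitem{BN} G.~Barmpalias and A.~Nies, \emph{Upper bounds on ideals in the computably
enumerable Turing degrees}, Ann. Pure Appl. Logic \textbf{162} (2011), 465--473.

\bibitem{FFN} E.~Fokina, S.~Friedman and A.~Nies, \emph{Equivalence relations that are
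$\SI3$ complete for computable reducibility}, WoLLIC 2012, Lecture Notes in Comput.
Sci. \textbf{7456}, Springer, 2012, 26--33.

\bibitem{IMNN} E.~Ianovski, R.~Miller, K.~M.~Ng and A.~Nies, \emph{Complexity of
equivalence relations and preorders from computability theory}, J. Symb. Log.
\textbf{79} (2014), 859--881. Numbering follows arXiv:1302.0580.

\bibitem{Robinson} R.~W.~Robinson, \emph{Interpolation and embedding in the recursively
enumerable degrees}, Ann. of Math. (2) \textbf{93} (1971), 285--314.

\bibitem{SacksBook} G.~E.~Sacks, \emph{Degrees of Unsolvability}, Ann. of Math. Studies
\textbf{55}, Princeton University Press, 1963.

\bibitem{SacksJump} G.~E.~Sacks, \emph{Recursive enumerability and the jump operator},
Trans. Amer. Math. Soc. \textbf{108} (1963), 223--239.

\bibitem{Soare} R.~I.~Soare, \emph{Recursively Enumerable Sets and Degrees},
Springer, 1987.

\bibitem{Yates} C.~E.~M.~Yates, \emph{On the degrees of index sets}, Trans. Amer.
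Math. Soc. \textbf{121} (1966), 309--328.

\end{thebibliography}

\end{document}
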